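\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Periods under split polynomial maps]{Periods under split polynomial maps: a short proof of the uniform bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider polynomials $f_1,\ldots,f_n$ of degrees between $2$ and $d$ over an algebraically closed field of characteristic $0$, none of them conjugate to a power map or, up to sign, to a Chebyshev polynomial. Ghioca and Nguyen bounded, in terms of $d$ and $n$, the period under $f_1\times\cdots\times f_n$ of every irreducible periodic subvariety of $\bA^n$ on which no coordinate is constant. We give a short self-contained proof, using formal B\"ottcher coordinates and the Riemann--Hurwitz formula in place of Ritt's theory and the Medvedev--Scanlon classification. The proof shows that the period is at most $(d-1)^{n-1}$ and divides $\lcm(1,\ldots,d-1)$. The first bound is optimal for $n=2$, and the second is optimal for large $n$.
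\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\N=\{1,2,\ldots\}$ and work over a fixed algebraically closed field $K$ of characteristic $0$. The $m$-th iterate of a map $f$ is written $f^{\circ m}$. The Chebyshev polynomial $T_\delta$ is determined by $T_\delta(t+t^{-1})=t^\delta+t^{-\delta}$. As in \cite{MS}, a polynomial of degree $\delta\geq2$ is called \emph{disintegrated} when none of its linear conjugates equals $x^\delta$, $T_\delta$ or $-T_\delta$.

Polynomials $f_1,\ldots,f_n$ act coordinate by coordinate on $\bA^n$, giving a map $\varphi=f_1\times\cdots\times f_n$. All subvarieties below, and in particular all curves, are closed and irreducible. A subvariety $V$ is \emph{periodic} if $\varphi^{\circ N}(V)=V$ for some $N\in\N$, and the least such $N$ is its \emph{period}. We call $V$ \emph{non-fibered} if none of the coordinates $x_1,\ldots,x_n$ is constant on $V$. Ghioca and Nguyen \cite[Theorem~1.1]{GN} proved that for disintegrated $f_i$ of degree at most $d$, the periods of non-fibered periodic subvarieties are bounded by an effectively computable constant $c(d,n)$. They applied this to the Dynamical Mordell--Lang Conjecture. We prove their theorem in the following sharper form:

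\begin{theorem}\label{thm:main}
Let $n\geq1$ and $d\geq2$, let $f_1,\ldots,f_n\in K[x]$ be disintegrated of degree at most $d$, and let $V\subseteq\bA^n$ be a non-fibered subvariety that is periodic under $f_1\times\cdots\times f_n$. Then the period of $V$ divides the least common multiple of $n-\dim V$ integers from $\{1,\ldots,d-1\}$, repetitions being allowed. In particular, it is at most
$$c(d,n):=\min\left\{(d-1)^{n-1},\ \lcm(1,\ldots,d-1)\right\}.$$
\end{theorem}

Thus there is a bound independent of $n$. The constant above cannot be lowered when $n=2$ or when $n\geq 2d$; see Remark~\ref{rem:sharp}.

The proof in \cite{GN} combines the Medvedev--Scanlon classification of periodic subvarieties \cite{MS} with a detailed study of semiconjugate polynomials through Ritt's theory. It gives the constant $d^{2d^4}/2$ for $n=2$, and recursively defined constants for larger $n$. For $n=2$ and $K=\C$, Pakovich \cite[Theorem~1.2]{Pak-inter} recently obtained the bound $\lcm(|\Sigma(f_1)|,|\Sigma(f_2)|)\leq d^2$, where $\Sigma(f)$ is the symmetry group of the Julia set of $f$. This is the closest result to ours that we know. His paper builds on the theorems of Engstrom and Ritt, on a description of semiconjugacy in terms of Julia sets, and on an analysis of semiconjugacies involving iterates. In \cite{Pak-rat} he treats rational maps in every dimension, using the reduction to curves that comes from \cite{MS}; there the bound depends on the maps and is not effective.

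Our proof needs no decomposition theory, complex analysis or model theory. Its idea is visible for $n=2$. If $\psi_i$ is the B\"ottcher series of $f_i$, then a periodic curve has a formal parametrization $(\psi_1(t^a),\psi_2(\zeta t^b))$ with $\zeta$ a root of unity, and $\varphi$ simply replaces $\zeta$ by $\zeta^\delta$. Given two curves with the same $a,b$ and with parameters $\zeta,\xi$, we eliminate the common first coordinate. This produces an algebraic relation between $\psi_2(t)$ and $\psi_2(\omega t)$, where $\omega=\xi/\zeta$. The relation has to be linear, and then a single coefficient of $\psi_2$ leaves at most $d-1$ possibilities for $\omega$. This one comparison bounds the period of a curve, and it also gives the finiteness statement that reduces the general case to curves.

Several ingredients are known, and we reprove them in the form we need. The polynomial parametrization in Lemma~\ref{lem:param} goes back to \cite[Proposition~2.34]{MS}; for the argument by normalization, see also \cite[Theorem~4.1]{Pak-inv}. Lemma~\ref{lem:psi}(b) is an easy case of a transcendence theorem of Becker and Bergweiler \cite{BB}. B\"ottcher series are related to semiconjugacies and invariant curves in \cite[Section~5]{BD}, \cite[Section~4]{Pak-Poincare} and \cite[Proposition~2.6]{Ng}, and to symmetries of Julia sets in \cite{Be}. The reduction to curves is a theorem of \cite{MS}. It was proved geometrically by Xie \cite[Proposition~9.2]{Xie}, and the idea of slicing over periodic points in Section~\ref{sec:higher} comes from that proof. What we add is the direct argument of Lemma~\ref{lem:key} and Proposition~\ref{prop:curves}, together with the resulting constants. None of the works just cited is used in the proofs.

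Section~\ref{sec:Bottcher} contains two computations with formal series. Curves are treated in Section~\ref{sec:curves} and subvarieties of higher dimension in Section~\ref{sec:higher}. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} and discuss its sharpness.

\section{Results on B\"ottcher coordinates}\label{sec:Bottcher}

Let $L=K((1/t))$. For nonzero $u\in L$, let $\deg u$ be the largest exponent of $t$ occurring in $u$. In an expansion, dots stand for terms of lower degree. If $\deg v\geq1$, the substitution $u\mapsto u\circ v$ is a $K$-embedding of the field $L$ into itself. The first lemma is the formal version of B\"ottcher's theorem.

\begin{lemma}\label{lem:Bottcher}
Let $f\in K[x]$ be monic of degree $\delta\geq2$. There is a unique series $\psi_f=t+\cdots\in L$ such that
$$f(\psi_f(t))=\psi_f(t^\delta).$$
If $N\in\N$ and $u=\zeta t^a+\cdots\in L$, with $\zeta\neq0$ and $a\geq1$, satisfies $f^{\circ N}(u(t))=u(t^{\delta^N})$, then $\zeta^{\delta^N-1}=1$ and $u(t)=\psi_f(\zeta t^a)$.
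\end{lemma}

\begin{proof}
Put $u=\sum_{j\geq0}u_jt^{a-j}$, with $u_0\neq0$ and $a\geq 1$, into the equation $f(u(t))=u(t^\delta)$. The leading terms give $u_0^{\delta-1}=1$. For $j\geq1$, the coefficient of $t^{a\delta-j}$ on the left is then $\delta u_j$ plus a polynomial in $u_0,\ldots,u_{j-1}$. On the right it is $u_{j/\delta}$ if $\delta\mid j$, and $0$ otherwise. So there is exactly one solution for each $a\geq1$ and each $(\delta-1)$-th root of unity $u_0$. The choice $a=u_0=1$ defines $\psi_f$. The same reasoning for $f^{\circ N}$ gives the second assertion, since $\psi_f(\zeta t^a)$ is a solution with leading term $\zeta t^a$ whenever $\zeta^{\delta^N}=\zeta$.
\end{proof}

Call a polynomial of degree $\delta\geq2$ \emph{normalized} if it is monic and has no term in $x^{\delta-1}$. Every polynomial of degree at least $2$ has a normalized linear conjugate.

\begin{lemma}\label{lem:psi}
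Let $f$ be normalized and disintegrated of degree $\delta$, and let $\psi=\psi_f$.
\begin{itemize}
\item[(a)] We have $\psi=t+bt^{1-r}+\cdots$ with $b\neq0$, for an integer $r=r(f)$ satisfying $2\leq r\leq\delta$.
\item[(b)] The series $\psi$ does not belong to $K[t,t^{-1}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f\neq x^\delta$, we have $\psi\neq t$, so $\psi=t+bt^{1-r}+\cdots$ with $b\neq0$ and $r\geq1$. Then
$$f(\psi(t))-\psi(t)^\delta=\psi(t^\delta)-\psi(t)^\delta=-\delta b\,t^{\delta-r}+\cdots.$$
Hence $\delta-r$ is the degree of the polynomial $f(x)-x^\delta$, which lies between $0$ and $\delta-2$. This proves (a).

Suppose that $\psi\in K[t,t^{-1}]$, and let $\zeta t^{-k}$ be its lowest term; by (a), $k\geq1$. The Laurent polynomial $\psi(1/t)$ satisfies the same functional equation as $\psi$, so $\psi(1/t)=\psi(\zeta t^k)$ and $\zeta^{\delta-1}=1$ by Lemma~\ref{lem:Bottcher}. The lowest exponents on the two sides are $-1$ and $-k^2$. Therefore $k=1$ and $\psi=t+\zeta/t$. Choose $\lambda$ with $\lambda^2=\zeta$, and let $\epsilon=\lambda^{\delta-1}\in\{1,-1\}$. Since $\psi(\lambda t)=\lambda(t+t^{-1})$, we get
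$$f\bigl(\lambda(t+t^{-1})\bigr)=\psi(\lambda\epsilon t^\delta)=\epsilon\lambda(t^\delta+t^{-\delta}).$$
Thus $\lambda^{-1}f(\lambda x)=\epsilon T_\delta(x)$, a contradiction.
\end{proof}

\section{Uniform bounds for periodic curves}\label{sec:curves}

In this section and the next, $f_1,\ldots,f_n$ are normalized disintegrated polynomials, $\varphi=f_1\times\cdots\times f_n$, and $\psi_i=\psi_{f_i}$. The morphism $\varphi$ is finite, so it maps each subvariety onto a subvariety of the same dimension.

\begin{lemma}\label{lem:param}
Let $C\subseteq\bA^n$ be a non-fibered periodic curve. Then the $f_i$ have a common degree $\delta$, and there is a function $s$ with $K(C)=K(s)$ such that $x_i=p_i(s)$ on $C$, where the $p_i$ are non-constant polynomials. Moreover, $s$ can be chosen so that, for some $N\in\N$ and some monic polynomial $h$ of degree $\delta^N$,
\begin{equation}\label{eq:semi}
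f_i^{\circ N}\circ p_i=p_i\circ h\qquad(1\leq i\leq n).
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the smooth projective model of $C$, let $g$ be its genus, and let $p_i\colon X\to\bP^1$ be the map given by $x_i$. An iterate $\varphi^{\circ N}$ preserving $C$ induces a morphism $h\colon X\to X$ satisfying \eqref{eq:semi}. Its degree $D$ equals $(\deg f_i)^N$ for every $i$. So the $f_i$ have the same degree, and $D\geq2$.

Let $S\subset X$ be the finite nonempty set of points at which some $p_i$ has a pole. Since the $f_i$ are polynomials, \eqref{eq:semi} gives $h^{-1}(S)=S$. The fibers of $h$ are nonempty, so $h$ permutes $S$ and is totally ramified at each point of $S$. By the Riemann--Hurwitz formula,
$$2g-2\geq D(2g-2)+(D-1)|S|,$$
that is, $2g+|S|\leq2$. Hence $g=0$, and we can choose a coordinate $s$ on $X\cong\bP^1$ such that $\infty\in S\subseteq\{0,\infty\}$. After doubling $N$ if necessary, $h$ fixes each point of $S$. Then $h$ is a polynomial in $s$, and we rescale $s$ to make it monic.

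Suppose that $0\in S$, so that $h(s)=s^{\delta^N}$. Pick $i$ such that $p_i$ has a pole at $\infty$. Then $p_i$ is a Laurent polynomial of positive degree, and \eqref{eq:semi} and Lemma~\ref{lem:Bottcher} show that $p_i(t)$ has the form $\psi_i(\zeta t^a)$. This contradicts Lemma~\ref{lem:psi}(b). Hence $S=\{\infty\}$, and the $p_i$ are polynomials.
\end{proof}

For $\bu=(u_1,\ldots,u_n)\in L^n$, let $Z(\bu)\subseteq\bA^n$ be the subvariety defined by all polynomials over $K$ that vanish at $\bu$. Its function field is the subfield $K(u_1,\ldots,u_n)$ of $L$. Substitution is injective and $\varphi$ is a closed map, so
\begin{equation}\label{eq:Z}
Z(\bu\circ v)=Z(\bu)\quad\text{if }\deg v\geq1,\qquad\text{and}\qquad \varphi(Z(\bu))=Z(\varphi(\bu)).
\end{equation}

Suppose that all $f_i$ have degree $\delta$. Let $U\subset K^*$ be the group of roots of unity of order prime to $\delta$. It is divisible, being the direct sum of the groups of $\ell$-power roots of unity over the primes $\ell\nmid\delta$. For $\ba\in\N^n$ and $\bz\in U^n$, put
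$$Z_{\ba}(\bz)=Z\bigl(\psi_1(\zeta_1t^{a_1}),\ldots,\psi_n(\zeta_nt^{a_n})\bigr).$$
Since $f_i(\psi_i(\zeta_it^{a_i}))=\psi_i(\zeta_i^\delta t^{\delta a_i})$, formula \eqref{eq:Z} with $v=t^\delta$ gives
\begin{equation}\label{eq:action}
\varphi\bigl(Z_{\ba}(\zeta_1,\ldots,\zeta_n)\bigr)=Z_{\ba}(\zeta_1^\delta,\ldots,\zeta_n^\delta).
\end{equation}
Every element of $U$ is periodic under $z\mapsto z^\delta$. Hence every $Z_{\ba}(\bz)$ is a non-fibered periodic subvariety.

\begin{lemma}\label{lem:form}
Every non-fibered periodic curve $C\subseteq\bA^n$ has the form $Z_{\ba}(\bz)$, where $a_i=[K(C):K(x_i)]$, $\bz\in U^n$, and $\zeta_1=1$.
\end{lemma}

\begin{proof}
Take $p_i$, $h$ and $N$ from Lemma~\ref{lem:param}, and let $u_i=p_i\circ\psi_h$. Then $\deg u_i=\deg p_i=a_i$, and $f_i^{\circ N}(u_i(t))=u_i(t^{\delta^N})$ by \eqref{eq:semi}. Lemma~\ref{lem:Bottcher} gives $u_i=\psi_i(\zeta_it^{a_i})$ with $\zeta_i\in U$. By \eqref{eq:Z},
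$$C=Z(p_1(t),\ldots,p_n(t))=Z(u_1,\ldots,u_n)=Z_{\ba}(\bz).$$
To arrange $\zeta_1=1$, substitute $\lambda t$ for $t$, where $\lambda\in U$ and $\lambda^{a_1}=\zeta_1^{-1}$.
\end{proof}

The next lemma is the source of the uniform bound.

\begin{lemma}\label{lem:key}
Let $f$ be normalized and disintegrated of degree $\delta$, let $\psi=\psi_f$, and let $\omega\in U$. If $\psi(t)$ and $\psi(\omega t)$ are algebraically dependent over $K$, then $\omega^{r(f)}=1$.
\end{lemma}

\begin{proof}
By hypothesis $Z(\psi(t),\psi(\omega t))$ is a curve. It is non-fibered, and it is periodic under $f\times f$ by \eqref{eq:action}. Its function field lies in $L$, so Lemma~\ref{lem:param} provides $s\in L$ and polynomials $p,q$ such that
$$\psi(t)=p(s),\qquad \psi(\omega t)=q(s).$$
Both series have degree $1$. This forces $\deg s>0$, and then $\deg p\cdot\deg s=\deg q\cdot\deg s=1$. So $p$ and $q$ are linear, and $\psi(\omega t)=\alpha\psi(t)+\beta$ for some $\alpha,\beta\in K$. Let $r=r(f)$. By Lemma~\ref{lem:psi}(a), comparing the coefficients of $t$ and of $t^{1-r}$ gives $\omega=\alpha=\omega^{1-r}$.
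\end{proof}

\begin{proposition}\label{prop:curves}
Suppose that $f_1,\ldots,f_n$ have degree at most $d$.
\begin{itemize}
\item[(a)] For each $\ba\in\N^n$, only finitely many non-fibered periodic curves $C\subseteq\bA^n$ satisfy $[K(C):K(x_i)]=a_i$ for all $i$.
\item[(b)] The period of a non-fibered periodic curve divides $\lcm(m_2,\ldots,m_n)$ for some $m_2,\ldots,m_n\in\{1,\ldots,d-1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:param} we may assume that all $f_i$ have degree $\delta\leq d$. Let $G_i=\{\omega\in U:\omega^{r(f_i)}=1\}$. The order of this cyclic group is at most $\delta$ and is prime to $\delta$, so $|G_i|\leq d-1$.

Suppose that $\bz,\bxi\in U^n$, that $\zeta_1=\xi_1=1$, and that $Z_{\ba}(\bz)$ and $Z_{\ba}(\bxi)$ are both curves. Then $\psi_i(\zeta_it^{a_i})$ and $\psi_i(\xi_it^{a_i})$ are algebraic over the same field $K(\psi_1(t^{a_1}))$, so they are algebraically dependent over $K$. They are obtained from $\psi_i(t)$ and $\psi_i(\xi_i\zeta_i^{-1}t)$ by substituting $\zeta_it^{a_i}$ for $t$, so these two series are dependent as well. By Lemma~\ref{lem:key},
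\begin{equation}\label{eq:coset}
\xi_i\in\zeta_iG_i\qquad(1\leq i\leq n).
\end{equation}
Together with Lemma~\ref{lem:form}, this proves (a).

For (b), write the curve as $C=Z_{\ba}(\bz)$ with $\zeta_1=1$. By \eqref{eq:action}, we may apply \eqref{eq:coset} to $C$ and $\varphi^{\circ k}(C)$ for every $k$. Hence the cycle of $\zeta_i$ under $z\mapsto z^\delta$ is contained in $\zeta_iG_i$, and its length $m_i$ is at most $d-1$. By \eqref{eq:action} again, $\varphi^{\circ m}(C)=C$ for $m=\lcm(m_2,\ldots,m_n)$, where $m=1$ if $n=1$.
\end{proof}

\section{Periodic subvarieties of higher dimension}\label{sec:higher}

We use two standard observations. First, let $V$ be periodic and let $I\subseteq\{1,\ldots,n\}$. Then the closure $V_I$ of the projection of $V$ to the coordinates in $I$ is periodic under $\prod_{i\in I}f_i$, because this map is closed and the projection intertwines it with $\varphi$.

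Second, a polynomial $f$ of degree at least $2$ has infinitely many periodic points in $K$. Indeed, for every large prime $\ell$, each root of $f(x)-x$ has the same multiplicity as a root of $f^{\circ\ell}(x)-x$: a multiplier $\lambda\neq1$ satisfies $\lambda^\ell\neq1$, and the $\ell$-th iterate of $z+cz^j+O(z^{j+1})$, with $j\geq2$, is $z+\ell cz^j+O(z^{j+1})$. Comparing degrees, we find a point of exact period $\ell$.

\begin{proposition}\label{prop:pairs}
Let $V\subseteq\bA^n$ be a non-fibered periodic subvariety. Every set of coordinates that is algebraically dependent on $V$ contains an algebraically dependent pair.
\end{proposition}

\begin{proof}
Pass to a minimal dependent subset, say $x_1,\ldots,x_k$. We have $k\geq2$ because $V$ is non-fibered. Suppose that $k\geq3$. By minimality, $H=V_{\{1,\ldots,k\}}$ is a hypersurface in $\bA^k$, defined by an irreducible polynomial $P$ that involves every variable. It is periodic under $\Phi=f_1\times\cdots\times f_k$.

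The $\Phi$-periodic points of $H$ are Zariski dense in $H$. To see this, let $y\in\bA^{k-1}$ be a periodic point of $f_1\times\cdots\times f_{k-1}$ at which the leading coefficient of $P$ with respect to $x_k$ does not vanish. The fiber of $H$ over $y$ is finite, nonempty, and mapped into itself by an iterate of $\Phi$, so it contains a periodic point. Such $y$ are dense in $\bA^{k-1}$. Hence the closure of the set of periodic points of $H$ has dimension at least $k-1$, and equals $H$.

The derivatives $\partial P/\partial x_1$ and $\partial P/\partial x_2$ are nonzero and of smaller degree than $P$, so neither vanishes identically on $H$. Thus the set $W$ of periodic points of $H$ at which both are nonzero is still dense in $H$. For $w\in W$, consider the slice
$$H_w=\{(x,y)\in\bA^2: P(x,y,w_3,\ldots,w_k)=0\}.$$
It is smooth at $(w_1,w_2)$, with a tangent that is neither horizontal nor vertical. So exactly one irreducible component $C_w$ of $H_w$ passes through $(w_1,w_2)$, and $C_w$ is a non-fibered curve. Choose $M\in\N$ with $\Phi^{\circ M}(H)=H$ and $\Phi^{\circ M}(w)=w$. Then $(f_1\times f_2)^{\circ M}(C_w)$ is a curve in $H_w$ through $(w_1,w_2)$, so it equals $C_w$. Therefore $C_w$ is periodic.

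Both projections of $C_w$ have degree at most $\deg P$. By Proposition~\ref{prop:curves}(a), only finitely many distinct curves $C_w$ occur. The product of their equations is a nonzero polynomial in $x_1,x_2$ that vanishes on $W$, hence on $H$. This contradicts minimality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After a linear change of each coordinate, we may assume that the $f_i$ are normalized. Each of $x_1,\ldots,x_n\in K(V)$ is transcendental over $K$, so pairwise algebraic dependence defines an equivalence relation on $\{1,\ldots,n\}$. Let $I_1,\ldots,I_e$ be its classes. Each $C_j:=V_{I_j}$ is a non-fibered periodic curve, and after reordering the coordinates we have $V\subseteq C_1\times\cdots\times C_e$. Choose one coordinate from each class. By Proposition~\ref{prop:pairs} these $e$ coordinates are algebraically independent on $V$, so $\dim V\geq e$. The product is irreducible of dimension $e$, and therefore
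$$V=C_1\times\cdots\times C_e.$$
By Proposition~\ref{prop:curves}(b), the period of $C_j$ divides the least common multiple of $|I_j|-1$ integers from $\{1,\ldots,d-1\}$. The period of $V$ divides the least common multiple of all these integers, and there are $n-e=n-\dim V\leq n-1$ of them. \qed

\begin{remark}\label{rem:sharp}
Examples of large period come from twisting a polynomial by a symmetry; compare \cite[Section~3]{Pak-inter}. Let $1\leq m\leq d-1$, let $\omega$ be a primitive $m$-th root of unity, and put $f=x^{m+1}+x$ and $g=\omega f$. Each of $f$ and $g$ fixes $0$ with multiplier a root of unity. The multipliers of the fixed points of $x^\delta$ and $\pm T_\delta$ lie in $\{0,\pm\delta,\delta^2\}$, so $f$ and $g$ are disintegrated. The map $f\times g$ sends the line $y=\omega^jx$ onto the line $y=\omega^{j+1}x$. Hence the diagonal has period exactly $m$.

Taking $m=d-1$ shows that $c(d,2)=d-1$ is optimal. Products of these examples realize every number $\lcm(m_1,\ldots,m_k)$ with $1\leq m_j\leq d-1$ as the period of a non-fibered subvariety of codimension $k$ in $\bA^{2k}$. Further factors $\bA^1$ do not change the period, so the period $\lcm(1,\ldots,d-1)$ occurs for every $n\geq2(d-1)$.
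\end{remark}

\begin{thebibliography}{Pak26}

\bibitem[BD13]{BD}
M.~Baker and L.~DeMarco, \emph{Special curves and postcritically finite polynomials}, Forum Math. Pi \textbf{1} (2013), e3.

\bibitem[Bea90]{Be}
A.~F.~Beardon, \emph{Symmetries of Julia sets}, Bull. London Math. Soc. \textbf{22} (1990), 576--582.

\bibitem[BB93]{BB}
P.-G.~Becker and W.~Bergweiler, \emph{Transcendency of local conjugacies in complex dynamics and transcendency of their values}, Manuscripta Math. \textbf{81} (1993), 329--337.

\bibitem[GN17]{GN}
D.~Ghioca and K.~D.~Nguyen, \emph{Dynamics of split polynomial maps: uniform bounds for periods and applications}, Int. Math. Res. Not. IMRN (2017), no.~1, 213--231; arXiv:1510.05016.

\bibitem[MS14]{MS}
A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) \textbf{179} (2014), 81--177.

\bibitem[Ngu21]{Ng}
K.~D.~Nguyen, \emph{Transcendence of polynomial canonical heights}, arXiv:2112.14937.

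\bibitem[Pak19]{Pak-inv}
F.~Pakovich, \emph{Invariant curves for endomorphisms of $\bP^1\times\bP^1$}, arXiv:1904.10952.

\bibitem[Pak21]{Pak-Poincare}
F.~Pakovich, \emph{On algebraic dependencies between Poincar\'e functions}, arXiv:2106.05770.

\bibitem[Pak25]{Pak-inter}
F.~Pakovich, \emph{On intertwined polynomials}, arXiv:2510.01877.

\bibitem[Pak26]{Pak-rat}
F.~Pakovich, \emph{Bounds on periods of curves for split rational maps}, arXiv:2611.29437.

\bibitem[Xie19]{Xie}
J.~Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective surfaces} (with an appendix in collaboration with T.~Tucker), arXiv:1905.07021.

\end{thebibliography}

\end{document}
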